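# A short proof of the El Emam–Sagman theorem on quadratic differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Emam and Sagman proved that the Hitchin–Wolf parametrization, the Schwarzian holonomy map and Uhlenbeck's almost-Fuchsian holonomy map are restrictions of one local biholomorphism, defined on a $\mathbb C^*$-invariant domain. We give a short direct proof. We define the domain by explicit $\mathbb C^*$-invariant conditions. A convexity argument shows that the map is single-valued, and an integration by parts shows that it is locally injective.

## 1. The theorem

Let $S=\mathbb H/\Gamma$ be a closed Riemann surface of genus $g\ge2$. Here $\mathbb H=\{z=x+iy:y>0\}$ carries the metric $h=y^{-2}|dz|^2$. Let $\chi^{an}$ be the smooth locus of the $\mathrm{PSL}(2,\mathbb C)$ character variety of $\Gamma$. There are three classical maps from holomorphic quadratic differentials $q\in H^0(K^2)$ to $\chi^{an}$.

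* $\mathcal W(q)$ is the holonomy of the hyperbolic metric $h_q$ for which $\mathrm{id}:S\to(S,h_q)$ is harmonic with Hopf differential $q$ (Hitchin [Hi], Wolf [W]).
* $\mathcal S(q)$ is the holonomy of the projective structure whose developing map $\mathbb H\to\mathbb{CP}^1$ has Schwarzian derivative $q$. We write $\overline{\mathcal S}$ for the same map on the conjugate surface.
* $\mathcal U(q)$ is the holonomy of the equivariant conformal minimal immersion $\mathbb H\to\mathbb H^3$ with second fundamental form $\operatorname{Re}q$ and principal curvatures in $(-1,1)$ (Uhlenbeck [U]). It is defined on the set $\mathsf{Uh}$ of those $q$ for which such an immersion exists.

To fix signs, we orient $\mathbb H^3$ so that its boundary $\mathbb{CP}^1$ has the complex orientation. The second fundamental form of an immersion $\sigma$ with positive unit normal $N$ is $-\langle d\sigma,dN\rangle$.

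Let $\mathbb C^*$ act on $V=H^0(K^2)\times H^0(\overline K^2)$ by $\zeta\cdot(q_1,\overline{q_2})=(\zeta^2q_1,\zeta^{-2}\overline{q_2})$.

**Theorem** (El Emam–Sagman [ES, Theorem 1.1]). *There is a connected, open, $\mathbb C^*$-invariant set $\Omega\subset V$ that contains $(q,\bar q)$, $(q,0)$ and $(0,\bar q)$ for all $q\in H^0(K^2)$, and $(q,-\bar q)$ for all $q\in\mathsf{Uh}$, together with a unique local biholomorphism $\Phi:\Omega\to\chi^{an}$ such that*

1. $\Phi(q,\bar q)=\mathcal W(q)$;
2. $\Phi(q,0)=\mathcal S(-\tfrac12q)$ *and* $\Phi(0,\bar q)=\overline{\mathcal S}(-\tfrac12\bar q)$;
3. $\Phi(q,-\bar q)=\mathcal U(q)$ *for* $q\in\mathsf{Uh}$.

### Previous work

The only earlier proof I know is in [ES]. Part of the statement can be recovered from [ES25, Theorem B], and a related local biholomorphism theorem for $\mathrm{PSL}(2,\mathbb C)^2$ is proved in [EMRST].

The proof in [ES] builds the holonomy from complex metrics and their immersions into the space of geodesics of $\mathbb H^3$ [BE]. It spreads local invertibility along $\mathbb C^*$-orbits using Goldman's symplectic form, Hitchin's theorem that the circle action is symplectic, and analytic continuation. It then obtains $\Omega$ by patching local branches of solutions equivariantly.

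### What is new

Lemma 1 replaces the patching, and Lemma 2 replaces the symplectic argument. The identities (1)–(3) are read off from one $2\times2$ matrix, so no theory of complex metrics or complex harmonic maps is needed. The proof also gives more precise information: $\Omega$ is a component of a union of explicitly defined open sets $D_k$, $k>0$, and $\Phi$ is *injective* on each $D_k$.

Several ingredients are borrowed, though no result of the four papers above is used. Equation (B), the coefficients $\mu,\nu$, and the idea of using projective structures to land in $\chi^{an}$ appear in [ES]. The connection $A$ is Hitchin's [Hi] with the reality conditions dropped, as in [ES25]. Lemma 2 is in the spirit of the usual uniqueness argument for Hitchin's equations.

### Standard facts

Besides basic elliptic theory and surface theory, we use the following.

**(F1)** Conjugacy classes of non-elementary representations form an open subset of $\chi^{an}$, of complex dimension $6g-6=\dim V$. A representation admitting an equivariant local diffeomorphism $\mathbb H\to\mathbb{CP}^1$ is the holonomy of a projective structure on $S$, with one of its two orientations, and is therefore non-elementary [D, §5], [GKM].

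**(F2)** An injective holomorphic map between complex manifolds of equal dimension is a biholomorphism onto an open set [GH, Ch. 0, §2].

**(F3)** Let $H$ and $L$ be the holomorphic and antiholomorphic energy densities of $\mathrm{id}:(S,h)\to(S,h_q)$. Then $H>L\ge0$ and [SY], [W]
$$HL=|q|^2/h^2,\qquad h_q=q+(H+L)h+\bar q,\qquad \Delta_h\log H=2H-2L-2.$$

**(F4)** Let $f:S\times\mathbb R\to\mathbb R$ be smooth. Suppose smooth functions $u_-\le u_+$ satisfy $\Delta_hu_-\ge f(\cdot,u_-)$ and $\Delta_hu_+\le f(\cdot,u_+)$. Then $\Delta_hu=f(\cdot,u)$ has a smooth solution with $u_-\le u\le u_+$ [KW].

## 2. The domain

Write $p\in V$ as $(a\,dz^2,\ b\,d\bar z^2)$, with $a$ holomorphic and $b$ antiholomorphic on $\mathbb H$. Then $t=y^4ab$ is a function on $S$. For a smooth function $u:S\to\mathbb C$, consider the equation
$$\Delta_hu=e^{2u}-te^{-2u}-1,\tag{B}$$
where $\Delta_h=4y^2\partial_z\partial_{\bar z}$. Put
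$$w=u-\log y,\qquad \mu=ae^{-2w},\qquad \nu=be^{-2w},\qquad \varphi=\operatorname{Im}u.$$
Then $|\mu|$ and $|\nu|$ are functions on $S$, and (B) is equivalent to $4w_{z\bar z}=e^{2w}-abe^{-2w}$.

**Definition.** For $k>0$, a *$k$-solution for $p$* is a solution of (B) such that, everywhere on $S$,
$$|\varphi|<\frac\pi4,\qquad |\mu|<k\cos2\varphi,\qquad |\nu|<k^{-1}\cos2\varphi.\tag{2.1}$$
Let $D_k\subset V$ be the set of $p$ that have a $k$-solution, and let $D=\bigcup_{k>0}D_k$.

The $\mathbb C^*$-action does not change (B), so $\zeta\cdot D_k=D_{|\zeta|^2k}$. In particular, $D$ is $\mathbb C^*$-invariant.

**Lemma 1.** *For each $p\in D$, exactly one function $u_p$ is a $k$-solution for some $k$. Each $D_k$ is open, and $p\mapsto u_p$ is a holomorphic map from $D$ to the Hölder space $C^{2,1/2}(S,\mathbb C)$.*

*Proof.* Let $B$ be a smooth function with $\operatorname{Re}B>0$. If $\Delta_hv=Bv$, then $\int_S(|dv|^2+B|v|^2)=0$, so $v=0$. Since $\Delta_h-B:C^{2,1/2}\to C^{0,1/2}$ has index zero, it is invertible.

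At each point of $S$, consider the set
$$E=\{\xi\in\mathbb C:\ |\operatorname{Im}\xi|<\pi/4,\ \ e^{4\operatorname{Re}\xi}\cos(2\operatorname{Im}\xi)>|t|\}.$$
It is convex, because $4\operatorname{Re}\xi+\log\cos(2\operatorname{Im}\xi)$ is concave. For $\xi\in E$,
$$\operatorname{Re}(e^{2\xi}+te^{-2\xi})\ge e^{2\operatorname{Re}\xi}\cos(2\operatorname{Im}\xi)-|t|e^{-2\operatorname{Re}\xi}>0.$$
The value of any $k$-solution lies in $E$, since $|t|e^{-4\operatorname{Re}u}=|\mu\nu|<\cos2\varphi$.

Let $u_0$ be a $k_0$-solution and $u_1$ a $k_1$-solution for $p$, and put $u_s=(1-s)u_0+su_1$. Then
$$\Delta_h(u_1-u_0)=B\,(u_1-u_0),\qquad B=2\int_0^1(e^{2u_s}+te^{-2u_s})\,ds.$$
By convexity $\operatorname{Re}B>0$, so $u_0=u_1$.

Likewise, the linearization $\Delta_h-2(e^{2u}+te^{-2u})$ of (B) at a $k$-solution is invertible. The holomorphic implicit function theorem gives solutions for nearby $p$, depending holomorphically on $p$. They are smooth by elliptic regularity, and they still satisfy (2.1) because $S$ is compact. ∎

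## 3. The map

For $p\in D$ and $u=u_p$, define on $\mathbb H$
$$A=\frac12\begin{pmatrix}\alpha&\theta\\ \eta&-\alpha\end{pmatrix},\qquad
\begin{aligned}\alpha&=w_z\,dz-w_{\bar z}\,d\bar z,\\ \theta&=e^w(dz+\nu\,d\bar z),\\ \eta&=e^w(d\bar z+\mu\,dz).\end{aligned}$$
This formula is unchanged if we simultaneously exchange $z\leftrightarrow\bar z$, $a\leftrightarrow b$ and the matrix indices $1\leftrightarrow2$. We call this exchange *the symmetry*.

**Flatness.** Since $b_z=a_{\bar z}=0$, we have $d\theta=-\alpha\wedge\theta$ and $d\eta=\alpha\wedge\eta$. By (B),
$$2\,d\alpha+\theta\wedge\eta=(-4w_{z\bar z}+e^{2w}-abe^{-2w})\,dz\wedge d\bar z=0.$$
These three identities say that $dA+A\wedge A=0$. So there is a unique $F:\mathbb H\to\mathrm{SL}(2,\mathbb C)$ with
$$dF=FA,\qquad F(i)=I.$$

**Holonomy.** For $\gamma\in\Gamma$, put $\epsilon=\gamma'/|\gamma'|$ and $j_\gamma=\pm\operatorname{diag}(\epsilon^{-1/2},\epsilon^{1/2})$. From $w\circ\gamma=w-\log|\gamma'|$ we get
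$$\gamma^*\theta=\epsilon\theta,\qquad \gamma^*\eta=\epsilon^{-1}\eta,\qquad \gamma^*\alpha=\alpha-d\log\epsilon.$$
That is, $\gamma^*A=j_\gamma^{-1}Aj_\gamma+j_\gamma^{-1}dj_\gamma$. Hence there is a constant $\rho_p(\gamma)\in\mathrm{PSL}(2,\mathbb C)$ such that, up to sign,
$$F\circ\gamma=\rho_p(\gamma)\,F\,j_\gamma.\tag{3.1}$$
By the chain rule, $\rho_p$ is a homomorphism. Moreover $\rho_p(\gamma)=F(\gamma i)j_\gamma(i)^{-1}$ is holomorphic in $p$, by Lemma 1 and the holomorphic dependence of solutions of linear ODEs on parameters.

**The holonomy is non-elementary.** Let $F$ act on $\mathbb{CP}^1$ by Möbius transformations, and put
$$f_+=F\cdot0,\qquad f_-=F\cdot\infty.$$
These maps are $\rho_p$-equivariant because $j_\gamma$ is diagonal. From $dF=FA$ we see that, for every $z_0\in\mathbb H$,
$$d\big(F(z_0)^{-1}\cdot f_+\big)=\tfrac12\theta\quad\text{at }z_0.\tag{3.2}$$
If $p\in D_k$ with $k\ge1$, then $|\nu|<1$, so $f_+$ is an orientation-preserving local diffeomorphism. If $k\le1$, then $|\mu|<1$, and by the symmetry $f_-$ is a local diffeomorphism. In both cases $\rho_p$ is non-elementary by (F1). We obtain a holomorphic map
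$$\Phi:D\to\chi^{an},\qquad \Phi(p)=[\rho_p].$$

## 4. Injectivity

**Lemma 2.** *$\Phi$ is injective on each $D_k$.*

*Proof.* Let $p,\hat p\in D_k$ satisfy $\rho_p=C\rho_{\hat p}C^{-1}$ with $C\in\mathrm{SL}(2,\mathbb C)$. Hats mark the objects attached to $\hat p$. The matrix $G=(g_{ij})=F^{-1}C\hat F$ satisfies
$$dG=G\hat A-AG,\qquad G\circ\gamma=\pm j_\gamma^{-1}Gj_\gamma.\tag{4.1}$$
Three entries of the first equation read
$$\begin{aligned}
2\,dg_{12}&=g_{11}\hat\theta-g_{22}\theta-(\alpha+\hat\alpha)g_{12},\\
2\,dg_{11}&=g_{12}\hat\eta-g_{21}\theta+(\hat\alpha-\alpha)g_{11},\\
2\,dg_{22}&=g_{21}\hat\theta-g_{12}\eta-(\hat\alpha-\alpha)g_{22}.
\end{aligned}$$
Put $m=\frac12(\hat w+w)$ and $\delta=\frac12(\hat w-w)=\frac12(\hat u-u)$, and define
$$P=e^mg_{12},\qquad Q=e^mg_{21},\qquad R=e^\delta g_{11}-e^{-\delta}g_{22}.$$
The $dz$-part of the first line and the $d\bar z$-parts of the other two become
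$$2P_z=e^{2m}R,\qquad 2(e^\delta g_{11})_{\bar z}=e^{2\delta}P-\nu Q,\qquad 2(e^{-\delta}g_{22})_{\bar z}=\hat\nu Q-e^{-2\delta}P.$$
Since $(R\bar P)_{\bar z}=R_{\bar z}\bar P+R\,\overline{P_z}$, it follows that
$$(R\bar P)_{\bar z}=\cosh(2\delta)\,|P|^2+\tfrac12\overline{e^{2m}}\,|R|^2-\tfrac12(\nu+\hat\nu)\,Q\bar P.\tag{4.2}$$

By (4.1), each $\gamma\in\Gamma$ preserves $R$, $P\,d\bar z$ and $Q\,dz$ up to a common sign. So $R\bar P\,dz$ is a $1$-form on $S$. By Stokes' theorem, the integral of (4.2) against $dx\,dy$ over $S$ vanishes.

We now estimate the three coefficients in (4.2). Since $|\hat\varphi\pm\varphi|<\pi/2$, we have $\operatorname{Re}e^{2m}>0$ and
$$\kappa:=\operatorname{Re}\cosh(2\delta)\ \ge\ \cos(\hat\varphi-\varphi)\ \ge\ \cos(\hat\varphi-\varphi)\cos(\hat\varphi+\varphi)=\tfrac12(\cos2\varphi+\cos2\hat\varphi)>0.$$
By (2.1) and compactness, there is therefore a constant $0<r<1$ with
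$$\tfrac12|\nu+\hat\nu|\le rk^{-1}\kappa,\qquad \tfrac12|\mu+\hat\mu|\le rk\,\kappa.$$

Write $\|P\|^2=\int_S\kappa|P|^2\,dx\,dy$, and likewise for $Q$. Integrate the real part of (4.2), drop the nonnegative $|R|^2$ term, and apply Cauchy–Schwarz. This gives the first of the inequalities
$$\|P\|\le rk^{-1}\|Q\|,\qquad \|Q\|\le rk\,\|P\|,$$
and the symmetry gives the second. Hence $P=Q=0$.

Now $2P_z=e^{2m}R$ gives $R=0$, that is, $g_{22}=e^{2\delta}g_{11}$. By the symmetry, $g_{11}=e^{2\delta}g_{22}$. As $g_{11}g_{22}=1$, we get $e^{4\delta}=1$. Since $|\operatorname{Im}4\delta|<\pi$, this forces $\delta=0$. So $G=\pm I$, and (4.1) gives $A=\hat A$. Thus $p=\hat p$. ∎

The sets $D_k$ are open and cover $D$. By (F2), $\Phi$ is a local biholomorphism on all of $D$.

## 5. The three loci

### Harmonic maps

Let $p=(q,\bar q)$. By (F3), the real function $u=\frac12\log H$ solves (B), with $|\mu|^2=|\nu|^2=L/H<1$ and $h_q=|\theta|^2$. In particular $p\in D_1$.

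Here $\alpha$ is imaginary and $\eta=\bar\theta$. So $F$ takes values in $\mathrm{SU}(1,1)$, and $f_+$ takes values in the unit disc. By (3.2), $f_+$ preserves orientation and pulls the Poincaré metric $4|d\xi|^2/(1-|\xi|^2)^2$ back to $|\theta|^2=h_q$. It is therefore a developing map of $h_q$, and $\Phi(p)=\mathcal W(q)$.

### Projective structures

Let $p=(q,0)$. Then $u=0$ is a $k$-solution for all large $k$, so $p\in D$. The columns of $F$ satisfy
$$2\,dF_1=\alpha F_1+\eta F_2,\qquad 2\,dF_2=\theta F_1-\alpha F_2.$$
For $v=e^{-w/2}F_2$, this gives
$$v_{\bar z}=0,\qquad v_z=\tfrac12e^{w/2}F_1-w_zv,\qquad v_{zz}=\big(\tfrac a4+w_z^2-w_{zz}\big)v.$$
Since $e^{-w}=y$, we have $w_z^2-w_{zz}=e^w(e^{-w})_{zz}=0$. So the local diffeomorphism $f_+=v_1/v_2$ is a ratio of two holomorphic solutions of $v''=\frac a4v$. Its Schwarzian derivative is therefore $-a/2$, and $\Phi(q,0)=\mathcal S(-\frac12q)$.

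By the symmetry, $(0,\bar q)\in D$, and $f_-$ is then a holomorphic function of $\bar z$ with Schwarzian $-b/2$. So $\Phi(0,\bar q)=\overline{\mathcal S}(-\frac12\bar q)$.

### Minimal surfaces

Let $p=(q,-\bar q)$ with $q\in\mathsf{Uh}$, and let $e^{2u}h=e^{2w}|dz|^2$ be the metric induced by the almost-Fuchsian immersion. Its principal curvatures are $\pm|\mu|$, so $|\mu|=|\nu|<1$. Its Gauss equation is
$$-4e^{-2w}w_{z\bar z}=-1-|\mu|^2,$$
which is (B) for $b=-\bar a$. Hence $p\in D_1$.

Realize $\mathbb H^3$ as the positive Hermitian matrices of determinant $1$, with $\langle X,X\rangle=-\det X$. Put
$$\sigma=FF^*,\qquad N=F\operatorname{diag}(-1,1)F^*.$$
The map $\sigma$ is $\rho_p$-equivariant by (3.1), because $j_\gamma$ is unitary. The form $\alpha$ is imaginary, $\theta+\bar\eta=2e^wdz$, and $\theta-\bar\eta=-2e^{-w}\bar a\,d\bar z$. Therefore
$$d\sigma=e^wF\begin{pmatrix}0&dz\\ d\bar z&0\end{pmatrix}F^*,\qquad dN=-e^{-w}F\begin{pmatrix}0&\bar a\,d\bar z\\ a\,dz&0\end{pmatrix}F^*.$$
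So $\sigma$ has induced metric $e^{2w}|dz|^2$, unit normal $N$, and second fundamental form $-\langle d\sigma,dN\rangle=\operatorname{Re}q$.

The normal $N$ is positive. Indeed, take the upper half-space coordinates $(\xi,\tau)=(X_{12}/X_{22},\,1/X_{22})$. At $z=i$, the frame $(\sigma_x,\sigma_y,N)$ equals $(e^w\partial_{\operatorname{Re}\xi},\,e^w\partial_{\operatorname{Im}\xi},\,-\partial_\tau)$.

By the fundamental theorem of surface theory, $\sigma$ is the given immersion up to an element of $\mathrm{PSL}(2,\mathbb C)$. Thus $\Phi(p)=\mathcal U(q)$.

Finally, the segment from $0$ to $p$ lies in $D_1$. (In fact $\mathsf{Uh}$ is convex [BS], but a direct argument is short.) For $0\le s\le1$, equation (B) for $sp$ is
$$\Delta_hu_s=e^{2u_s}+s^2|t|e^{-2u_s}-1.$$
The function $u$ is a subsolution and $0$ is a supersolution. Evaluating (B) at a maximum of $u$ shows that $u\le0$. So (F4) gives a real solution $u_s\ge u$. It is a $1$-solution, because $s|a|y^2e^{-2u_s}\le|a|y^2e^{-2u}<1$.

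## 6. Proof of the theorem

Let $\Omega$ be the connected component of $0$ in the open set $D$. It is open, and it is $\mathbb C^*$-invariant because the action preserves $D$ and fixes $0$. By §5, each locus in the theorem is a union of segments in $D$ starting at $0$, so it lies in $\Omega$. The map $\Phi|_\Omega$ is a local biholomorphism by §4, and it satisfies (1)–(3) by §5.

The diagonal $\{(q,\bar q)\}$ is a real form of $V$, and $\Omega$ is connected. By the identity theorem, a holomorphic map on $\Omega$ is determined by (1). This proves uniqueness. ∎

## References

[BE] F. Bonsante and C. El Emam, *On immersions of surfaces into SL(2,ℂ) and geometric consequences*, Int. Math. Res. Not. (2022), 8803–8864.

[BS] S. Bronstein and G. Smith, *On a convexity property of the space of almost fuchsian immersions*, arXiv:2301.00715.

[D] D. Dumas, *Complex projective structures*, Handbook of Teichmüller Theory II, EMS, 2009; arXiv:0902.1951.

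[EMRST] C. El Emam, F. Mazzoli, N. Rungi, A. Seppi and A. Tamburelli, *Extending Donaldson's hyperKähler structure via minimal surfaces into PSL(2,ℂ)*, arXiv:2610.22288.

[ES] C. El Emam and N. Sagman, *Quadratic differentials in Teichmüller theory and complex harmonic maps*, arXiv:2610.08885.

[ES25] C. El Emam and N. Sagman, *Complex harmonic maps and rank 2 higher Teichmüller theory*, arXiv:2506.11746.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[GKM] D. Gallo, M. Kapovich and A. Marden, *The monodromy groups of Schwarzian equations on closed Riemann surfaces*, Ann. of Math. 151 (2000), 625–704.

[Hi] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987), 59–126.

[KW] J. Kazdan and F. Warner, *Curvature functions for compact 2-manifolds*, Ann. of Math. 99 (1974), 14–47. See also R. Schoen and S.-T. Yau, *Lectures on Differential Geometry*, International Press, 1994, Ch. V, §1.

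[SY] R. Schoen and S.-T. Yau, *On univalent harmonic maps between surfaces*, Invent. Math. 44 (1978), 265–278.

[U] K. Uhlenbeck, *Closed minimal surfaces in hyperbolic 3-manifolds*, Ann. of Math. Stud. 103 (1983), 147–168.

[W] M. Wolf, *The Teichmüller theory of harmonic maps*, J. Differential Geom. 29 (1989), 449–479.
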